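# A short proof of Boozer's theorem on Khovanov homology and 1-tangles in the annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boozer showed that the reduced Khovanov homology of the overpass or underpass closure of an annular 1-tangle diagram can be computed without resolving the crossings on the closing arc. We give a short, self-contained proof. Near an endpoint of the tangle, a threefold symmetry puts the differential in the form $\left(\begin{smallmatrix}D&z^2\\ z&D\end{smallmatrix}\right)$. Removing a crossing from the closing arc then amounts to the identity $z\cdot z=z^2$.

## 1. Introduction

Let $T$ be a 1-tangle diagram in the annulus, with one endpoint on each boundary circle. Closing $T$ by an overpass or an underpass gives link diagrams $T^+$ and $T^-$.

**Previous results.** Turaev [T], who studied such diagrams as knotoids, recovered the Jones polynomials of both closures from a state sum over the crossings of $T$ alone. Kutluay [Ku] categorified this state sum as a knotoid invariant. Boozer [B, Theorem 1.1] constructed complexes over $\mathbb F_2$ on the same states, with additional "long differentials". He proved that they are homotopy equivalent to the reduced Khovanov complexes [K1, K2] of $T^\pm$.

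To my knowledge, Boozer's is the only previous proof. It transfers crossings from the closing arc to the tangle one at a time, and cancels an acyclic complex at each step. Almost all the work lies in identifying the differential that remains [B, §§5–6, §§8–11, Appendix B]. This takes eleven tables, fifteen lemmas on individual kinds of saddle, and eighteen kinds of interleaved or nested square, three of which are treated in detail.

**What is new.** We prove the same theorem, for both closures and with the bigrading. We keep Boozer's induction and his cancellation, which is a form of Gaussian elimination [BN]. We replace his case analysis by the following argument.

- The tangle and the two smoothings of the transferred crossing are three rotations of one local picture. A single matrix therefore describes all three differentials.
- Three short commutation arguments (Lemma 3) reduce this matrix to a $2\times2$ normal form (Lemma 4).
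- In the normal form, the remaining differential is computed in one line.

No result of [B] is used, and neither is Reidemeister invariance. The only outside fact needed about Khovanov's complex is that its differential squares to zero.

## 2. The complex and the theorem

All vector spaces are over $\mathbb F=\mathbb F_2$, and $[f,g]=fg+gf$. Let $V$ have basis $e,x$, in bidegrees $(0,1)$ and $(0,-1)$. Define $\eta,\dot\eta:\mathbb F\to V$, $\epsilon,\dot\epsilon:V\to\mathbb F$ and $X:V\to V$ by

$$\eta(1)=e,\qquad \dot\eta(1)=x,\qquad \epsilon(x)=\dot\epsilon(e)=1,\qquad \epsilon(e)=\dot\epsilon(x)=0,\qquad Xe=x,\qquad Xx=0.$$

Khovanov's comultiplication and multiplication are

$$\Delta=\dot\eta\otimes 1+\eta\otimes X,\qquad \mu=\dot\epsilon\otimes1+\epsilon\otimes X.\tag{1}$$

**Diagrams and states.** Collapse the inner and outer boundary circles of the annulus to points $y_0$ and $y_1$. Then $T$ is an oriented diagram on $S^2$ with endpoints $y_0,y_1$, possibly with closed components. Let the closing arc $A$ be a generic simple arc from $y_0$ to $y_1$, whose interior crosses $T$ in $\ell$ points. It passes over $T$ in $T^+$ and under $T$ in $T^-$.

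A *state* is a smoothing of all crossings of $T$. The overpass turns left in the 0-smoothing and right in the 1-smoothing. A state consists of circles and one arc, which we always orient from $y_0$ to $y_1$. Let $r$ be its number of 1-smoothings. Let $w$ be the number of times its arc crosses $A$ from right to left, minus the number of times it crosses from left to right. A circle of a state cannot separate $y_0$ from $y_1$, so its intersection number with $A$ is zero.

Let $C^\pm(T)$ be the direct sum over all states of $V^{\otimes\{\text{circles}\}}$, shifted in bidegree by

$$\Big(r-n_-+\tfrac12(\ell\pm w),\ \ r+n_+-2n_-+\tfrac12(\ell\pm3w)\Big).\tag{2}$$

Here $n_+$ and $n_-$ count the positive and negative crossings of the closed diagram in question.

**Edges.** An edge of the cube of states changes one 0-smoothing to a 1-smoothing. It is a surgery along a band with two *feet* on the initial state, and surgery along the dual band undoes it. There are three kinds of edge.

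1. The edge splits one circle into two, or merges two circles.

2. The edge splits a circle off the arc, or merges a circle into the arc. In the state containing the circle, the band or dual band joins the circle to one side of the arc. We call the split or merge *left* or *right* accordingly. Before a left split both feet are on the right of the arc, and vice versa.

3. The feet lie on opposite sides of the arc. The surgery reverses the piece between the feet and leaves all circles alone. We call the edge *lowering* if the first foot is on the right, and *raising* if it is on the left.

The first two kinds preserve $w$. For a lowering edge, the band and the piece between its feet form a loop with $y_0$ on its left and $y_1$ on its right. Reversing that piece lowers $w$ by 2. Likewise, a raising edge raises $w$ by 2.

**The differential.** Define four maps as sums over edges. Each edge map is the identity on uninvolved circles.

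- $d$ uses $\Delta$ or $\mu$ on edges of the first kind, and $\dot\eta$ or $\dot\epsilon$ on edges of the second kind.
- $L$ uses $\eta$ on left splits and $\epsilon$ on left merges.
- $Q$ uses the identity on lowering edges.
- $P$ uses the identity on raising edges.

Set

$$\partial^+=d+[Q,L],\qquad \partial^-=d+[P,L].$$

By (2), $d$ has bidegree $(1,0)$ and $L$ has bidegree $(1,2)$. The maps $Q$ on $C^+$ and $P$ on $C^-$ have bidegree $(0,-2)$. So $\partial^\pm$ has bidegree $(1,0)$.

**Theorem 1 (Boozer).** *The pair $(C^\pm(T),\partial^\pm)$ is a chain complex. It is homotopy equivalent, preserving bidegrees, to the reduced Khovanov complex of $T^\pm$ based at $y_0$.*

*Comparison of conventions.* Our $d,L,Q,P$ are the maps $T,\tilde T^L,Q,P$ of [B, §3]. Substituting $n_\pm=m_\pm+a_\pm$ and $\ell=a_++a_-$ turns (2) into the shifts given there. Boozer takes $A$ homotopic to a radial segment and lets $w$ be the winding number of the arc. This is our $w$ when $A$ lies on the same side of $T$ at both endpoints. That normalization is implicit in [B]: otherwise the two versions of $w$ differ by a constant $\pm1$, and his shifts are half-integers.

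## 3. Reduction to one move

It suffices to treat $T^+$. Indeed, let $\overline T$ be $T$ with all crossings switched, so that $\overline T^+$ is the mirror of $T^-$. The cube of $\overline T$ is that of $T$ with its edges reversed. Reversal exchanges splits with merges and raising with lowering, and it preserves left and right.

The pairing $\epsilon\mu$ on $V$ makes $\Delta,\dot\eta,\eta$ adjoint to $\mu,\dot\epsilon,\epsilon$. Passing to the mirror exchanges $n_+$ with $n_-$ and replaces $r$ by $n_++n_--\ell-r$, so the shifts (2) for $C^-(T)$ and $C^+(\overline T)$ are negatives of each other. Thus $(C^-(T),\partial^-)$ is the bigraded dual of $(C^+(\overline T),\partial^+)$. The same pairing makes the reduced Khovanov complexes of $T^-$ and $\overline T^+$ dual.

From now on write $C(T)=C^+(T)$ and $\partial_T=\partial^+$.

If $\ell=0$, then $w=0$ in every state, so $Q=0$. In this case $(C(T),\partial_T)$ is by definition the reduced Khovanov complex of $T^+$.

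If $\ell>0$, let $c$ be the crossing on $A$ nearest to $y_1$. Move $y_1$ along $A$ to just beyond $c$. This lengthens $T$ to a diagram $T'$ and shortens $A$ to an arc $A'$ with $\ell-1$ crossings. The closed diagram is unchanged. So Theorem 1 follows by induction on $\ell$ from the next statement.

**Proposition 2.** *Suppose $\partial_{T'}^2=0$. Then $(C(T),\partial_T)$ is isomorphic, preserving bidegrees, to the quotient of $(C(T'),\partial_{T'})$ by an acyclic subcomplex.*

In particular $\partial_T^2=0$. The quotient map is a quasi-isomorphism, hence a homotopy equivalence since $\mathbb F$ is a field.

## 4. Three ways to fill a disc

Let $B$ be a small disc around the part of $A$ just traversed. Draw it so that $T'$ enters from the south, passes over a horizontal strand, and stops. Label the south, east and west points of $\partial B$ by $0,1,2\in\mathbb Z/3$.

Let $T_i$ agree with $T$ outside $B$. Inside $B$, let it join $i$ to the endpoint $y_1$, and $i+1$ to $i+2$, without crossings.

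```
      T'           T0 = T           T1             T2

      •                              •             •
      │                              │             │
  2 ─ │ ─ 1      2 ───── 1      2 ──┐└── 1     2 ──┘┌── 1
      │              •              │               │
      │              │              │               │
      0              0              0               0
```

Then $T_0=T$, while $T_1$ and $T_2$ are the 0- and 1-smoothings of $T'$ at $c$. We use the closing arc $A$ for $T_0$, and $A'$ for $T_1$ and $T_2$. We ignore bidegrees until the end of §6, so these diagrams need no orientation.

The three diagrams share one cube of states. Outside $B$, a state consists of:

- some circles, which we call *free*;
- a *long arc*, oriented from $y_0$ to a point $j\in\mathbb Z/3$, which we call the *type* of the state;
- a *short arc*, oriented from $j+1$ to $j+2$.

The short arc cuts the disc $S^2\setminus B$ in two, and the long arc lies on its right.

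In $T_j$ the short arc closes up to a circle. In the other two diagrams, the arc of the state runs along the long arc and then along the short arc. It traverses the short arc backwards in $T_{j+1}$ and forwards in $T_{j+2}$.

Let $M_j$ be the direct sum of $V^{\otimes\{\text{free circles}\}}$ over the states of type $j$. We define operators on $M_0\oplus M_1\oplus M_2$ as sums over edges.

**Edges that change the number of free circles.** These preserve the type. Let $d_0$ use $\Delta,\mu$ on edges involving only free circles, and $\dot\eta,\dot\epsilon$ on splits from and merges into either arc. Let $\lambda,\tau,\sigma$ use $\eta,\epsilon$ on the splits and merges that occur, respectively,

- on the left of the long arc,
- on the left of the short arc,
- on the right of the short arc.

Put $s=\sigma+\tau$.

**The remaining edges.** These touch no free circle, and we give each of them the identity map. A band with both feet on the short arc stays on one side of it and so splits off a free circle. This leaves two possibilities.

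First, the feet may lie on opposite sides of the long arc. Such an edge is lowering in all three diagrams or raising in all three. Let $q$ be the sum over the lowering ones.

Second, the band may join the two arcs. It then meets the short arc on the right. Let $a$ be the sum over such bands that meet the long arc on the right, and $b$ the sum over those that meet it on the left. Reading off the sides of the feet in each diagram gives the following table.

| edge starting at type $j$ | in $T_j$ | in $T_{j+1}$ | in $T_{j+2}$ | new type |
|---|---|---|---|---|
| $a$ | right merge | lowering | left split | $j+2=j-1$ |
| $b$ | left merge | right split | raising | $j+1$ |

The circles that are merged or split off in this table are the closed-up short arcs.

**Lemma 3.** *These operators satisfy:*

1. $[q,\sigma]=[q,\tau]=0$;
2. $[q,a]=0$ *and* $[q,b]=a^2$;
3. $a(\lambda+\tau)=(\lambda+\sigma)a$.

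*Proof.* Each identity says that a certain sum over two-edge paths vanishes. We show that the two paths around each square face of the cube cancel.

(1) A $q$-surgery involves only the long arc, and a $\sigma$- or $\tau$-surgery does not involve the long arc. So they can be performed in either order, giving the same map.

(2) Let $w_i$ be the value of $w$ in $T_i$, and put

$$k=-\tfrac12(w_0+w_1+w_2).$$

By the table, $k$ changes by $1$ along an $a$-edge and by $-1$ along a $b$-edge. It changes by $3$ along a $q$-edge, by $-3$ along a raising edge of the long arc, and by $0$ along every other edge.

Hence $qa+aq$ is the sum over *all* two-edge paths along which $k$ increases by $4$. Similarly, $qb+bq+a^2$ is the sum over *all* those along which $k$ increases by $2$. Each of these paths acts as the identity on the free circles. The two paths around a face change $k$ by the same amount, so both sums vanish.

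(3) Take a face in which at least one path contributes to $a(\lambda+\tau)+(\lambda+\sigma)a$, and let $j$ be the type of its initial corner. The total change in $k$ is $1$. So each of its two paths consists of one $a$-edge and one edge that changes the number of free circles.

For this argument only, reverse the short arc in the corners of type $j-1$. In all four corners, the two arcs now start at $y_0$ and $j+1$. An $a$-band has both feet on the right, so its surgery reverses no strand and respects these orientations. A path now contributes exactly when its other edge is a split or merge on the *left* of one of the two arcs.

Of the initial and final corners, one, say $v'$, has a free circle $Z$ that the other, $v$, lacks. Read both paths from $v$ to $v'$. The contributing path shows that all four feet lie on the arcs of $v$. So each path splits $Z$ off an arc and leaves the free circles of $v$ alone.

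Splits, like $a$-edges, reverse no strand. Both paths therefore give $Z$ the same orientation, namely the one inherited from the arcs of $v$. After the split, the dual band meets the arc and $Z$ both on the left or both on the right. It also lies in the component of $S^2\setminus Z$ that contains $B$. So on either path, the split is a left split if and only if $B$ lies on the left of $Z$.

Thus both paths contribute. They give the same map, namely $\eta$ or $\epsilon$ on the factor of $Z$, and they cancel. ∎

## 5. The normal form

Separate the states by type and, in type $i$, by the label $e$ or $x$ on the closed-up short arc. This gives

$$C(T_i)=M_ie\oplus M_{i+1}\oplus M_{i+2}\oplus M_ix.\tag{3}$$

Put $U_i=M_i\oplus M_{i+1}$. Grouping the summands of (3) in pairs gives

$$C(T_i)=U_i\oplus U_{i-1}.$$

With $\delta=d_0+[q,\lambda]$, define

$$D=\begin{pmatrix}\delta&0\\ b&\delta\end{pmatrix}:U_i\to U_i,\qquad z=\begin{pmatrix}a&0\\ s&a\end{pmatrix}:U_i\to U_{i-1}.$$

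Finally, we have $C(T')=C(T_1)\oplus C(T_2)$. The map $\partial_{T'}$ consists of $\partial_{T_1}$, $\partial_{T_2}$, and a component $f:C(T_1)\to C(T_2)$ that collects the terms involving the crossing $c$.

**Lemma 4.** *For every $i\in\mathbb Z/3$,*

$$\partial_{T_i}=\begin{pmatrix}D&z^2\\ z&D\end{pmatrix}.\qquad\text{Moreover,}\qquad f=\begin{pmatrix}0&z\\ 1&0\end{pmatrix}.$$

*Proof.* Use $4\times4$ matrices with respect to (3). Write $E_{mn}$ for the matrix unit from summand $n$ to summand $m$, and $I$ for the identity matrix. In each $T_i$,

$$\begin{aligned}
d&=d_0I+sE_{41}+a(E_{31}+E_{42})+b(E_{21}+E_{43}),\\
L&=\lambda I+\tau E_{22}+\sigma E_{33}+aE_{12}+bE_{24},\\
Q&=qI+aE_{23}.
\end{aligned}$$

The term $sE_{41}$ comes from the terms containing $X$ in (1), applied to the closed-up short arc. The terms $\tau E_{22}$ and $\sigma E_{33}$ record that the short arc is traversed forwards in summand 2 and backwards in summand 3. The terms in $a$ and $b$ transcribe the table. Its columns $T_j$, $T_{j+1}$, $T_{j+2}$ describe the edges leaving summands 1 and 4, summand 3, and summand 2, respectively.

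Multiplying, and using parts (1) and (2) of Lemma 3, we get

$$[Q,L]=[q,\lambda]I+a^2(E_{13}+E_{24})+\big(a(\lambda+\sigma)+(\lambda+\tau)a\big)E_{23}.$$

By part (3), the last coefficient equals $as+sa$. Therefore

$$\partial_{T_i}=\left(\begin{array}{cc|cc}\delta&0&a^2&0\\ b&\delta&as+sa&a^2\\ \hline a&0&\delta&0\\ s&a&b&\delta\end{array}\right)=\begin{pmatrix}D&z^2\\ z&D\end{pmatrix}.$$

Now consider the edges at $c$. They map

$$M_1e\oplus M_2\oplus M_0\oplus M_1x\ \longrightarrow\ M_2e\oplus M_0\oplus M_1\oplus M_2x.$$

In the picture of $T_1$, the band at $c$ is on the right of the strand $0\to2$ and on the left of the strand $1\to y_1$. So the edge is a left merge in type 1, a right split in type 2, and a lowering edge in type 0. The contributions of these edges to $d$, $L$ and $Q$ are

$$d_c=E_{31}+E_{42},\qquad L_c=E_{34},\qquad Q_c=E_{23}.$$

The matrices $Q$ and $L$ are the same for $T_1$ and $T_2$. Hence

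$$f=d_c+[Q,L_c]+[Q_c,L]=E_{31}+E_{42}+aE_{24}+(aE_{13}+sE_{23})=\begin{pmatrix}0&z\\ 1&0\end{pmatrix}.\qquad∎$$

## 6. Proof of Proposition 2

**Cancellation.** By Lemma 4,

$$C(T')=U_1\oplus U_0\oplus U_2\oplus U_1,\qquad
\partial_{T'}=\begin{pmatrix}D&z^2&0&0\\ z&D&0&0\\ 0&z&D&z^2\\ 1&0&z&D\end{pmatrix}.$$

Let $Y$ be the first summand. Because of the entry $1$, the map $\partial_{T'}$ is injective on $Y$, and $Y\cap\partial_{T'}Y=0$. Since $\partial_{T'}^2=0$, the sum $K=Y\oplus\partial_{T'}Y$ is an acyclic bigraded subcomplex.

The two middle summands $U_0\oplus U_2=C(T)$ form a complement to $K$. The projection onto them along $K$ is

$$\pi(u_1,u_2,u_3,u_4)=(u_2+zu_4,\ u_3).$$

So the differential induced on the quotient is

$$\pi\,\partial_{T'}(0,u,v,0)=(Du+z\cdot zv,\ \ zu+Dv).$$

By Lemma 4 with $i=0$, this is $\partial_T(u,v)$.

**Bidegrees.** It remains to check that the identification of $C(T)$ with the middle summands preserves bidegrees. It sends

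$$M_0e\oplus M_1\ \to\ M_0\oplus M_1x\subset C(T_1),\qquad M_2\oplus M_0x\ \to\ M_2e\oplus M_0\subset C(T_2).$$

Circles have intersection number zero with the closing arc, so we may compute $w$ from the whole state, with its circles oriented arbitrarily. Inside $B$, the arc $A$ runs south across the horizontal strand of $T_0$, while $A'$ crosses nothing.

For a state of type 0 or 1, orient the two arcs outside $B$ so that they end at $0$ and $1$. This orientation extends over $B$ in both $T_0$ and $T_1$. The horizontal strand of $T_0$ then runs $1\to2$ and contributes $-1$, so $w_1=w_0+1$.

For a state of type 2 or 0, let the two arcs end at $0$ and $2$ instead. This orientation extends in both $T_0$ and $T_2$. The horizontal strand contributes $+1$, so $w_2=w_0-1$.

Write $\deg$ for the total quantum degree of the labels $e,x$. In passing from $T$ to $T'$, the quadruple $(\ell,r,w,\deg)$ therefore changes by

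$$(-1,\,0,\,+1,\,-1)\ \text{ on }U_0,\qquad (-1,\,+1,\,-1,\,+1)\ \text{ on }U_2.$$

Both changes preserve $r+\frac12(\ell+w)$ and $r+\frac12(\ell+3w)+\deg$. The numbers $n_\pm$ are unchanged, since the closed diagram is unchanged. By (2), bidegrees are preserved.

This proves Proposition 2, and with it Theorem 1. ∎

**Remark.** The map $d$ raises $r$ by one, while $[Q,L]$ and $[P,L]$ raise it by two. Filtering by $r$ therefore gives Boozer's spectral sequence [B, Theorem 1.3]. Its $E_2$ page is $H(C^\pm(T),d)$, its differential $d_2$ is induced by the long differential, and it converges to the reduced Khovanov homology of $T^\pm$.
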